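\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\erfc}{\operatorname{erfc}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Res}{\operatorname{Res}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\bE{\mathbf{E}}
\def\hn{\hat n}
\def\hN{\hat N}
\def\cC{\mathcal{C}}
\def\cL{\mathcal{L}}
\def\sD{\mathsf{D}}
\numberwithin{equation}{section}

\title[The probability of any number of real eigenvalues for the elliptic GinOE]{The probability of any given number of eigenvalues being real\\ for the elliptic real Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
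Let $p_{n,m}$ be the probability that a real elliptic Ginibre matrix of size $n$ and asymmetry parameter $\tau$ has exactly $m$ real eigenvalues. We determine $p_{n,m}$ up to a factor $n^{O(1)}$, uniformly over all $n$, $m$ and $\tau\in[0,1)$. In particular, we obtain in closed form, through theta functions, the rate function at speed $n^2$ for the proportion of real eigenvalues. We also determine $p_{n,m}$ up to a factor $1+o(1)$, uniformly in $\epsilon n\le m\le n$ for fixed $\tau$, and uniformly in $0\le m\le n$ for $\tau=1-\alpha^2/n$. This extends the expansions of Akemann, Byun and Lee for bounded $n-m$, and confirms a conjecture of Byun, Molag and Simm on the left tail. The proofs start from an exact duality with the Laguerre unitary ensemble, valid for both parities of $n$.
\end{abstract}

\maketitle

\section{Introduction and Main results}

Counting the points in a given set is a basic way to probe a random point configuration. For the spectrum of a real random matrix the real axis is a distinguished set, because it carries eigenvalues with positive probability. Once the typical number of real eigenvalues is understood, two questions remain.
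\begin{itemize}
\item \textit{At what exponential rate does the probability of an atypical number decay?}
\item \textit{What are the corrections to this rate, down to the constant factor?}
\end{itemize}
We study them for the elliptic real Ginibre ensemble (elliptic GinOE)
\[
\frac{\sqrt{1+\tau}}{2}(\mathsf G+\mathsf G^T)+\frac{\sqrt{1-\tau}}{2}(\mathsf G-\mathsf G^T),\qquad \tau\in[0,1),
\]
where $\mathsf G$ is an $n\times n$ matrix of independent standard Gaussians. Write $\mathcal N$ for the number of real eigenvalues and $p_{n,m}=\mathbb P(\mathcal N=m)$. Throughout, $m=n-2l$. Two regimes are customary.
\begin{itemize}
\item \textbf{Strong non-Hermiticity}: $\tau$ is fixed. Then $\mathcal N$ is typically of order $\sqrt n$ \cite{EKS,FN}.
\item \textbf{Weak non-Hermiticity}: $\tau=1-\alpha^2/n$ with $\alpha>0$ fixed. Then $\mathcal N$ is typically of order $n$ \cite{BKLL}.
\end{itemize}

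Central and local limit theorems are known in both regimes \cite{BMS,Fo}. In the left tail, the leading order of $\log p_{n,m}$ at strong non-Hermiticity was found in \cite{KPTTZ,BMS}. At weak non-Hermiticity, Byun, Molag and Simm \cite{BMS} proved an upper bound and conjectured that it is sharp. More recently, Byun, Jalowy, Lee and Schehr \cite{BJLS} found the leading order for even $n$ when $m/\sqrt n$ has a limit in $(0,\infty)$ in the strong regime, and when $m/n$ has a limit in $(0,1)$ in the weak regime.

In the right tail, $p_{n,n}=(\frac{1+\tau}2)^{n(n-1)/4}$ \cite{Ed,FN}, and the case $l=1$, $\tau=0$ was treated in \cite{AK}. The work closest to ours is that of Akemann, Byun and Lee \cite{ABL}. For even $n$ and \emph{fixed} $l$, they proved
\begin{equation}\label{ABL}
\log p_{n,n-2l}=\begin{cases}a_1n^2+a_2n+a_3\log n+O(1)&\text{at strong non-Hermiticity},\\ b_1n+b_2\log n+b_3+o(1)&\text{at weak non-Hermiticity},\end{cases}
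\end{equation}
with explicit coefficients, as well as complete expansions for $l=1$. For $\tau=0$ and $m\sim\gamma n$, Garc\'ia del Molino, Pakdaman, Touboul and Wainrib \cite{MPTW} expressed $\lim n^{-2}\log p_{n,m}$ through a constrained planar energy problem. As pointed out in \cite[Remark 2]{BJLS}, no closed form for this limit was available.

We extend \eqref{ABL} to growing $l$ and to both parities of $n$. Put
\[
\hn=n-\tfrac12,\qquad c=\frac{1-\tau}{1+\tau}.
\]
For $L>0$ define
\begin{equation}\label{theta}
\vartheta(u)=\sum_{j\in\mathbb Z}(-1)^je^{-L(j+\frac12)^2+(2j+1)u},\qquad Z(u)=\frac{\vartheta'(u)}{\vartheta(u)}=\lim_{M\to\infty}\sum_{|j|\le M}\coth(u+jL).
\end{equation}
On $(0,L/2)$ the function $Z$ decreases from $\infty$ to $1$. We define $v\in(0,L/2)$ and $\xi$ by
\begin{equation}\label{vxi}
Z(v)=1+\frac1c,\qquad \xi=\frac{Z(v)}2+\frac{Z''(v)}{4Z'(v)}.
\end{equation}
By Proposition~\ref{prop eq} below, $L\mapsto\xi$ is a bijection of $(0,\infty)$ onto $(0,\frac12)$. Let $q_j=Z'(u_j)$, where $(u_1,u_2,u_3)=(\frac{i\pi}2,\frac{L+i\pi}2,\frac L2)$, and set
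\begin{align}
I(\xi)&=\frac14\log\frac{c\,|Z'(v)|\,\vartheta(2v)}{2\,\vartheta'(0)}-2\xi v+\xi^2L,\label{I}\\
K(\xi)&=\frac1{48}\log\frac{2^{13}c^3\xi^4|Z'(v)|^9}{Z''(v)\,(q_1q_2q_3)^2\,\vartheta'(0)^{16}}.\label{K}
\end{align}
We extend $I$ continuously by $I(0)=\frac14\log(1+c)$ and $I=0$ on $[\frac12,\infty)$.

For the weak regime, let $f_z(y)=\log(1+(z-1)e^{-\alpha^2y^2})$ for $z>0$, and write $f_z(\cos\theta)=\sum_{j\ge0}f_{z,j}\cos2j\theta$. Define
\begin{gather*}
\Psi(z)=\frac4\pi\int_0^1f_z(y)\sqrt{1-y^2}\,dy,\qquad V(z)=(z\partial_z)^2\Psi(z),\\
\Theta(z)=\frac{\log z-\Psi(z)}4+\frac{\alpha^2-1}8\,\alpha\,\partial_\alpha\Psi(z)+\frac18\sum_{j\ge1}jf_{z,j}^2 .
\end{gather*}
We shall see that $\Theta$ extends continuously to $[0,\infty]$. Let $G$ denote the Barnes function.

\begin{theorem}[\textbf{The probability of having $l$ complex eigenvalue pairs}]\label{thm sharp}
As $n\to\infty$ through all integers, the following hold.
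\begin{itemize}
\item[(i)] \textup{\textbf{(Strong non-Hermiticity)}} Fix $\tau\in[0,1)$ and $\epsilon>0$. Uniformly for $1\le l\le(\frac12-\epsilon)n$, with $\xi=l/\hn$,
\begin{equation}\label{strong}
\log p_{n,n-2l}=-\hn^2I(\xi)+\log\frac{G(l+1)}{(2\pi)^{l/2}}-\frac{l^2}2\log l+\frac{3l^2}4+K(\xi)+O\Big(\frac{\log^4n}n\Big).
\end{equation}
\item[(ii)] \textup{\textbf{(Weak non-Hermiticity)}} Fix $\alpha>0$ and let $\tau=1-\alpha^2/n$. Uniformly for $0\le m=n-2l\le n$, with $z$ determined by $z\Psi'(z)=\gamma:=m/n$,
\begin{equation}\label{weak}
p_{n,m}=\frac{m^me^{-m}}{m!}\,\frac{l^le^{-l}}{l!}\sqrt{\frac{2\pi n\gamma(1-\gamma)}{V(z)}}\;z^{-m/2}\exp\Big(\frac n2\Psi(z)+\Theta(z)+o(1)\Big).
\end{equation}
For $m=0$ and $m=n$ we put $0^0=1$, substitute $\gamma=z\Psi'(z)$, and let $z\to0$ and $z\to\infty$, respectively.
\end{itemize}
\end{theorem}

For $l=o(n^{1/3})$, formula \eqref{strong} and the expansions at the end of Section~\ref{sec eq} give
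\begin{equation}\label{fixed l}
\frac{p_{n,n-2l}}{p_{n,n}}\sim\frac{G(l+1)}{(2\pi)^{l/2}}\,(bn)^{-l^2/2}\Big(\frac{3-\tau}{1+\tau}\Big)^{l(n-\frac12)},\qquad b=\frac{32(1-\tau)^3}{(3-\tau)^2(1+\tau)^2}.
\end{equation}
This identifies the $O(1)$ term in \eqref{ABL}, and agrees with \cite[Theorem 1.2]{ABL} when $l=1$. If $l\to\infty$, then \eqref{strong} becomes
\[
\log p_{n,n-2l}=-\hn^2I(\xi)-\tfrac1{12}\log l+\zeta'(-1)+K(\xi)+o(1).
\]
Part (ii) implies that $n^{-1}\log p_{n,m}\to\frac12\Psi(0)$ whenever $m=o(n)$, which proves the equality conjectured in \cite{BMS}. The exponential rate in \eqref{weak} for $0<\gamma<1$ is that of \cite{BJLS}.

Our second result has no restriction on the parameters.

\begin{theorem}[\textbf{All probabilities up to a polynomial factor}]\label{thm unif}
Define $\pi_{n,l}$ by
\[
\sum_l\pi_{n,l}z^l=\prod_{j=1}^{\lfloor n/2\rfloor}\big(\theta_j+(1-\theta_j)z\big),\qquad \theta_j=\exp\Big(\hn^2I\big(\tfrac j{\hn}\big)-\hn^2I\big(\tfrac{j-1}{\hn}\big)\Big).
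\]
There is an absolute constant $C$ such that for all $n\ge2$, $\tau\in[0,1)$ and $0\le l\le n/2$,
\begin{equation}\label{unif}
n^{-C}\pi_{n,l}\le p_{n,n-2l}\le n^C\pi_{n,l}.
\end{equation}
In particular, for fixed $\tau$ and uniformly in $l$,
\begin{equation}\label{rate}
\log p_{n,n-2l}=-\hn^2I(l/\hn)+O(\sqrt n).
\end{equation}
\end{theorem}

Thus $\gamma\mapsto I(\frac{1-\gamma}2)$ is the rate function of $\mathcal N/n$ at speed $n^2$. For $\tau=0$ it evaluates the minimal energy of \cite{MPTW}. We show below that $I(\frac{1-\gamma}2)\sim\frac{\pi^2c}{48}\gamma^3$ as $\gamma\to0$. Hence \eqref{rate} gives the leading order whenever $m\gg\sqrt n$, and
\[
\log p_{n,m}\sim-\frac{\pi^2}{48}\,\frac{1-\tau}{1+\tau}\,\frac{m^3}n\qquad(\sqrt n\ll m\ll n).
\]
This proves the cubic matching suggested heuristically in \cite[Remark 2]{BJLS}. For fixed $\tau$ and $m=o(n)$ we do not identify the logarithmic and constant terms; there \eqref{unif} is our best statement.

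\subsection*{Organisation of the paper}
Section~\ref{sec dual} establishes the duality with the Laguerre ensemble, and Section~\ref{sec eq} solves the resulting equilibrium problem. Theorem~\ref{thm unif} is proved in Section~\ref{sec unif}. The estimates obtained there also serve as a priori bounds in Sections~\ref{sec strong} and~\ref{sec weak}, which prove the two parts of Theorem~\ref{thm sharp}. The letters $C$ and $\delta$ denote positive constants that may change from line to line.

\section{Integrable structure and Hankel formula of the elliptic GinOE}\label{sec dual}

Set
\[
N=\lfloor n/2\rfloor,\qquad a=n-2N-\tfrac12\in\{\pm\tfrac12\},\qquad \hN=N+\tfrac a2=\tfrac{\hn}2,\qquad s=1+c.
\]
With $\Delta$ the Vandermonde determinant, write
\[
D_N[w]=\det\Big[\int x^{i+j}w(x)\,dx\Big]_{i,j=0}^{N-1}=\frac1{N!}\int\Delta(x)^2\prod_jw(x_j)\,dx_j .
\]
For the weight $x^ae^{-x}$ on $(0,\infty)$ this equals $D_N^{(a)}:=G(N+1)G(N+a+1)/G(a+1)$. Let $\bE$ be the expectation in the corresponding Laguerre unitary ensemble.

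\begin{lemma}[\textbf{Duality}]\label{lem dual}
For all $n\ge2$ and $\tau\in[0,1)$,
\begin{equation}\label{dual}
P(z):=\E z^{\lfloor\mathcal N/2\rfloor}=\bE\prod_{j=1}^N\big(1+(z-1)e^{-cx_j}\big).
\end{equation}
\end{lemma}

\begin{proof}
Divide the matrix by $\sqrt{1+\tau}$. The joint density of $m$ real eigenvalues $\lambda_j$ and $l$ eigenvalues $w_j$ in the upper half-plane is a constant depending on $(n,\tau)$ times
\[
\frac{2^l}{m!\,l!}|\Delta(\lambda,w,\bar w)|\prod_je^{-\lambda_j^2/2}\prod_je^{-\re w_j^2}\erfc(\beta\im w_j),\qquad \beta^2=\frac2{1-\tau},
\]
see \cite{LS,Ed,FN}. Let $f_j(x)=x^je^{-x^2/2}$ for $0\le j<n$. By Sinclair's integration formula \cite{Si}, $\sum_lp_{n,n-2l}t^l$ is a constant multiple of the Pfaffian of $[\langle f_i,f_j\rangle_\R+t\langle f_i,f_j\rangle_\C]$, bordered by the vector $(\int_\R f_j)$ when $n$ is odd. Here
\begin{align*}
\langle f,g\rangle_\R&=\iint f(x)g(x')\sgn(x'-x)\,dx\,dx',\\
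\langle f,g\rangle_\C&=2i\int_{\im w>0}\big(f(w)g(\bar w)-f(\bar w)g(w)\big)\erfc(\beta\im w)\,d^2w.
\end{align*}
Both forms are translation invariant, so we pass to the unitary Fourier transform. We have
\[
\int f(x+iy)g(x-iy)\,dx=\int\hat f(p)\hat g(-p)e^{-2py}dp,\qquad \int_0^\infty\sinh(2py)\erfc(\beta y)\,dy=\frac{e^{p^2/\beta^2}-1}{2p}.
\]
Convolution with $\sgn$ is the multiplier $2/(ip)$. Therefore
\[
\langle f,g\rangle_\R+t\langle f,g\rangle_\C=-2i\,\mathrm{p.v.}\!\int\hat f(p)\hat g(-p)\big(1+t(e^{(1-\tau)p^2/2}-1)\big)\frac{dp}p .
\]
Change basis so that $\hat f_j=p^je^{-p^2/2}$. The $(i,j)$ entry then vanishes if $i+j$ is even, and the border vanishes except at $j=0$. So the Pfaffian is a constant multiple of
\[
\det\Big[\int_0^\infty p^{2i+2j+2a+1}\big(e^{-p^2}+t(e^{-(1+\tau)p^2/2}-e^{-p^2})\big)dp\Big]_{i,j=0}^{N-1}.
\]
Substitute $x=\frac{1+\tau}2p^2$, normalise at $t=1$, and put $t=1/z$.
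\end{proof}

Let $T[f]$ be the compression of multiplication by $f$ to the polynomials of degree less than $N$ in $L^2(x^ae^{-x}dx)$. Then $\det T[f]=\bE\prod f(x_j)$. Hence
\begin{equation}\label{roots}
P(z)=\prod_{j=1}^N(1+(z-1)\lambda_j),
\end{equation}
where $\lambda_j\in(0,1)$ are the eigenvalues of $T[e^{-cx}]$. So $\lfloor\mathcal N/2\rfloor$ is distributed as a sum of independent Bernoulli variables. For even $n$, this fact and a determinantal formula for $P$ are known \cite{KPTTZ,BMS,Fo}.

\section{The equilibrium problem}\label{sec eq}

In this section $c>0$ is arbitrary. For a signed measure $\nu$ put $U^\nu(x)=\int\log|x-x'|\,d\nu(x')$ and $\Sigma(\nu)=\int U^\nu d\nu$. A bar over a positive measure denotes normalisation to mass one. Let $s_1=s$ and $s_2=1$. We minimise
\begin{equation}\label{energy}
-\Sigma(\mu)+\sum_{i=1,2}s_i\int x\,d\mu_i,\qquad \mu=\mu_1+\mu_2,
\end{equation}
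over positive measures $\mu_i$ on $[0,\infty)$ with masses $\kappa_1=\kappa$ and $\kappa_2=\hN-\kappa$. Two-cut problems of this type also arise for truncated linear statistics \cite{GMT}.

For $\kappa=0$ the minimiser is the Marchenko--Pastur measure $\sigma$, with density $\frac1{2\pi}\sqrt{(4\hN-x)/x}$ on $[0,4\hN]$. The minimum is
\[
\mathcal E_0=-2\mathsf g(\hN),\qquad \mathsf g(x)=\tfrac{x^2}2\log x-\tfrac34x^2.
\]
For $\kappa=\hN$ the minimiser is the image of $\sigma$ under $x\mapsto x/s$. Denote the minimum in general by $\mathcal E_0+J(\kappa)$; the function $J$ is convex. We write
\[
U=U^\mu,\qquad W_i(z)=\int\frac{d\mu_i(x)}{z-x},\qquad W=W_1+W_2,\qquad Y_i=s_i-2W.
\]

\begin{proposition}[\textbf{Solution in theta functions}]\label{prop eq}
The map $L\mapsto\xi$ is a decreasing diffeomorphism of $(0,\infty)$ onto $(0,\frac12)$. For $\kappa=\hN(1-2\xi)$, a minimiser is given by
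\begin{equation}\label{param}
z=\frac\beta{Z'(u)-Z'(v)},\qquad W=\frac c2\big(Z(v)-Z(u)\big),\qquad \beta:=\frac{\hn Z''(v)}{c|Z'(v)|},\qquad 0<\re u<\frac L2.
\end{equation}
The supports are $S_1=[0,e_1]$ and $S_2=[e_2,e_3]$, where $e_j=z(u_j)$ and $e_1<e_2$. For suitable constants $F_i$, the function $\zeta_i=s_ix-2U-F_i$ is nonnegative on $[0,\infty)$ and vanishes on $S_i$. Moreover,
\begin{gather}
W^2=sW_1+W_2-(\hN+c\kappa)/z,\label{loop0}\\
J(\kappa)=\hn^2I(\xi),\qquad J'(\kappa)=F_1-F_2=2\hn(v-\xi L)\in(ce_1,ce_2),\qquad J''(\kappa)=2L.\label{J}
\end{gather}
\end{proposition}

\begin{proof}
The function $Z$ is odd and $i\pi$-periodic, and $Z(u+L)=Z(u)+2$. Up to an additive constant, $-Z'$ is the Weierstrass function with periods $L$ and $i\pi$. Thus $z(u)$ maps the cylinder $\{0<\re u<L/2\}/i\pi\mathbb Z$ conformally onto $\hat\C\setminus(S_1\cup S_2)$. It sends $v$ to $\infty$, the side $\re u=0$ to $S_1$, the side $\re u=L/2$ to $S_2$, and the part $0<\im u<\pi/2$ to the lower half-plane.

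By \eqref{theta}, $\im Z<0$ for $0<\im u<\pi/2$, and $q_j\ne0$. Also $W=O(|z|^{-1/2})$ at $0$, and $W\sim\hN/z$ at $\infty$ by the choice of $\beta$. So $W$ is the Stieltjes transform of a positive measure of mass $\hN$. Its density is positive inside $S_1\cup S_2$ and vanishes exactly like a square root at $e_1,e_2,e_3$. Let $\mu_i$ be its restriction to $S_i$.

On the two sides of the cylinder, $\re Z$ equals $0$ and $1$. Hence $2\re W=s_i$ on $S_i$. Since $W$ decreases on the real intervals outside the support, $2U'=2\re W$ is nonincreasing on $(0,\infty)$. This gives the Euler--Lagrange conditions on $\zeta_i$. By convexity, $(\mu_1,\mu_2)$ minimises \eqref{energy} for its masses, and $F_1-F_2$ is a subgradient of $J$. It lies in $(ce_1,ce_2)$ because $\zeta_1-\zeta_2=cx-(F_1-F_2)$ changes sign in the gap.

The two sides of \eqref{loop0} have the same jumps. Their difference is $O(1/z)$ at $0$ and $O(z^{-2})$ at $\infty$, so it vanishes. The coefficient of $z^{-2}$ gives $\sum s_i\int x\,d\mu_i=\hN^2$, whence
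\begin{equation}\label{virial}
\mathcal E_0+J=\tfrac12(\kappa_1F_1+\kappa_2F_2+\hN^2).
\end{equation}

Comparing poles and values at $u=0$ shows that $Z''(v)/(Z'(u)-Z'(v))=Z(u-v)-Z(u+v)+2Z(v)$. Therefore
\[
z\,dW=\hN\big(Z(u-v)-Z(u+v)+4\xi\big)du.
\]
The mean of $Z$ along a vertical line with $\pm\re u\in(0,L)$ is $\pm1$. It follows that $\kappa=-\frac1{2\pi i}\oint_{S_1}z\,dW=\hN(1-2\xi)$. Integrating $W\,dz=d(zW)-z\,dW$, and fixing the constant on $\re u=0$, we find
\[
U=\re(zW)-\hN\log\Big|\frac{\vartheta(u-v)}{\vartheta(u+v)}\Big|-4\hN\xi\re u-\frac{F_1}2 .
\]
Evaluate this at $u=L/2$, using $\vartheta(\frac L2-v)=e^{-2v}\vartheta(\frac L2+v)$, and as $u\to v$, using $U=\hN\log|z|+o(1)$. This gives
\[
F_1-F_2=4\hN(v-\xi L),\qquad F_1=-2\hN\Big(\log\frac{\hn\,\vartheta'(0)}{c|Z'(v)|\vartheta(2v)}-1+4\xi v\Big).
\]
Now \eqref{virial} yields $J=\hn^2I$.

Next let $R(z)=z(z-e_1)(z-e_2)(z-e_3)$. The derivative $\partial_LW(z)$ changes sign across the cuts, has at most inverse square root singularities, and is $O(z^{-2})$. So it is a constant multiple of $R^{-1/2}$. If the constant vanished, all $e_j$ would be stationary. This is impossible, since the cross-ratio of $0,e_1,e_2,e_3$ is the elliptic modular function of $iL/\pi$, which has no critical point. Integrating around $S_1$ gives $d\xi/dL\ne0$.

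The heat equation $\partial_L\vartheta=-\frac14\vartheta''$ gives $\partial_LZ=-\frac14(Z''+2ZZ')$, and hence $dv/dL=\xi$. Thus $d(v-\xi L)=-L\,d\xi$, which gives $J''=2L$.

It remains to find the range of $\xi$. As $L\to\infty$, $Z$ is analytic in $e^{-2L}$, with $Z(u)=\coth u-4e^{-2L}\sinh2u+O(e^{-4L})$. So
\begin{equation}\label{Linf}
v\to v_0:=\tfrac12\log(1+2c),\qquad \xi=be^{-2L}+O(e^{-4L}),\qquad b=16\cosh v_0\sinh^3v_0 .
\end{equation}
As $L\to0$, Jacobi's imaginary transformation gives $Z(u)=\frac\pi L\cot\frac{\pi u}L+\frac{2u}L$ on $(0,L)$, with an error that is exponentially small together with its derivatives. Then $X=\frac\pi L\cot\frac{\pi v}L$ tends to $1/c$, and
\[
\frac vL=\frac12-\frac{XL}{\pi^2}+O(L^2),\qquad \frac{Z''(v)}{Z'(v)}=-2X\Big(1+\frac{2L}{\pi^2}\Big)+O(L^2).
\]
Hence $1-2\xi\sim4L/(\pi^2c)$, which completes the proof.
\end{proof}

We record some rough bounds. By \eqref{loop0},
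\begin{equation}\label{Y2}
Y_1^2=s^2-4cW_2-\frac{4(\hN+c\kappa)}z,\qquad Y_2^2=1-\frac{4\hN}z+\frac{4c}z\int\frac{x\,d\mu_1(x)}{z-x}.
\end{equation}
Evaluating at $e_1$ and $e_3$ gives $e_1\le4\hN/s$ and $e_3\le4\hN$. Equation \eqref{loop0} also gives $|W(z)|^2\le2s\hN/|\im z|$, so that
\begin{equation}\label{holder}
\mu(A)\le C\sqrt{sn|A|}\qquad\text{for every interval }A.
\end{equation}
By \eqref{loop0} and \eqref{holder}, the measure $\mu$, its potential and $J$ are continuous in $\kappa$ up to $\kappa=0$ and $\kappa=\hN$. Note that $J'(0)=0$.

The quadratic form $\|\eta\|_*^2=\iint\log\frac{4\hN}{|x-x'|}\,d\eta\,d\eta$ is positive definite on signed measures of finite energy on $[0,4\hN]$. It equals $-\Sigma(\eta)$ if $\eta$ has mass zero. By \eqref{holder},
\begin{equation}\label{star}
\|\bar\mu_i\|_*^2\le C\log(sn/\kappa_i).
\end{equation}
Testing \eqref{energy} on $(\mu_1+h\bar\mu_1,\mu_2-h\bar\mu_2)$ shows that $J''\le2\|\bar\mu_1-\bar\mu_2\|_*^2$. Together with \eqref{J} and \eqref{holder}, this gives, for $c\le1$,
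\begin{equation}\label{Jbounds}
\frac{c\kappa^2}{Cn}\le J'(\kappa)\le2cn,\qquad |J'(\kappa)-J'(\kappa')|\le C\log n\quad\text{if }|\kappa-\kappa'|\le1.
\end{equation}

Finally, we derive the expansions quoted in the introduction. Since $I''=2L$, the limit $L\to0$ gives $I(\frac{1-\gamma}2)\sim\pi^2c\gamma^3/48$. The constant $b$ in \eqref{Linf} is that of \eqref{fixed l}, and as $\xi\to0$,
\[
I(\xi)=I(0)-2v_0\xi+\tfrac12\xi^2\log(b/\xi)+\tfrac34\xi^2+O(\xi^3).
\]
As $L\to\infty$ we also have $q_1\to1$, $q_2\sim-q_3\sim8e^{-L}$ and $\vartheta'(0)\sim2e^{-L/4}$. Hence $K(0+)=\frac1{16}\log(1+c)$. With $\hn^2=n(n-1)+\frac14$, this shows that \eqref{strong} implies \eqref{fixed l}.

\section{General case: estimates up to a polynomial factor}\label{sec unif}

Let $n$ be large, let $1<s\le n^4$, and let $\mu$ be the equilibrium measure for any $\kappa\in[0,\hN]$. Constants in this section do not depend on $n,s,\kappa$. Put
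\[
\mathsf w(x)=x^ae^{-2U(x)}\quad(x>0),\qquad \mathsf A=N\log2\pi-\Sigma(\mu)+aU(0).
\]
The argument has three steps.
\begin{itemize}
\item We bound Hankel determinants of perturbations of $\mathsf w$ from above, using the monotonicity in the strong Szeg\H{o} theorem.
\item We bound them from below by Jensen's inequality. The trial state is a transported Chebyshev ensemble, in the spirit of \cite{Sh,BFG}.
\item We apply both bounds to $P(z)$ and extract coefficients by log-concavity.
\end{itemize}

\subsection{The upper bound}
Call $f:[0,\infty)\to\R$ a \emph{test function} if it is eventually constant and has Lipschitz constant $O(n^5)$. We extend it evenly to $\R$ and put
\[
\|f\|^2=\frac1{8\pi^2}\iint_{\R^2}\Big(\frac{f(x)-f(x')}{x-x'}\Big)^2dx\,dx'\le C\int_0^\infty xf'(x)^2dx .
\]
The inequality is the Dirichlet principle applied to the radial extension of $f$.

\begin{lemma}\label{lem upper}
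For every test function $f$,
\[
\log D_N[\mathsf we^f]\le\mathsf A+\int f\,d\mu-\frac a2f(0)+\|f\|^2+O(\log n).
\]
\end{lemma}

\begin{proof}
For a continuous real function $h$ on the circle, the $N\times N$ Toeplitz determinant with symbol $e^h$, divided by $e^{N\hat h_0}$, is nondecreasing in $N$ with limit $\exp\sum_{j\ge1}j|\hat h_j|^2$ \cite[Chapters 2 and 6]{Simon}. Under $x=\tan(\theta/2)$ this sum becomes $\|h\|^2$. Let $\varpi$ be the standard Cauchy law, so that $2U^\varpi=\log(1+x^2)$ and $\Sigma(\varpi)=\log2$. We obtain
\[
\log D_N[e^{h-2NU^\varpi}]\le N\log2\pi-N^2\Sigma(\varpi)+N\int h\,d\varpi+\|h\|^2.
\]
For $\eta$ of mass zero, the Fourier series of the logarithmic kernel gives
\begin{equation}\label{square}
0\le\|f-2U^\eta\|^2=\|f\|^2+\int f\,d\eta-\Sigma(\eta).
\end{equation}
Let $\omega$ be the uniform law on $[0,n^{-20}]$, and let $\nu=\mu-\frac a2\omega$, which has mass $N$. Taking $\eta=\nu-N\varpi$ and $h=f-2U^\eta$, we get
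\[
\log D_N[e^{f-2U^\nu}]\le N\log2\pi-\Sigma(\nu)+\int f\,d\nu+\|f\|^2 .
\]
Since $0\le2U'\le s$ on $(0,\infty)$ and $\Sigma(\omega)=O(\log n)$, the right side has the required form.

It remains to replace $e^{aU^\omega}$ by $x^a$. Their ratio is $1+O(1/n)$ for $x\ge n^{-19}$. On $[0,n^{-5}]$ the function $f-2U$ has bounded oscillation. A real polynomial $p$ of degree less than $N$ satisfies the Nikolskii inequality $\sup_{[0,y]}p^2\le Cn^3y^{-1-a}\int_0^yp^2x^adx$. With $y=n^{-5}$, it shows that $[0,n^{-19}]$ carries a fraction $O(1/n)$ of $\int p^2\mathsf we^f$. Therefore
\[
\int_0^\infty p^2\mathsf we^f\le(1+C/n)\int_\R p^2e^{f-2U^\nu}.
\]
Taking determinants of these quadratic forms completes the proof.
\end{proof}

\subsection{The lower bound}

\begin{lemma}[\textbf{A trial state}]\label{lem trial}
Let $\rho$ be a probability density on a bounded open interval $S\subset(0,\infty)$. Suppose that it extends analytically to $\C\setminus(\R\setminus S)$ with positive real part. For each $k\ge1$ there is a symmetric probability density $\mathcal P$ on $S^k$, with one-point intensity $\nu\le2k\rho$, such that
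\begin{enumerate}
\item[(a)] $\int\mathcal P\log\frac{\Delta^2}{k!\,\mathcal P}\ge k\log2\pi+\Sigma(\nu)-C\log2k$;
\item[(b)] $-\Sigma(\nu-k\rho)\le C\log2k$;
\item[(c)] $|\int f\,d(\nu-k\rho)|\le C\log2k$ if $|f|\le1$ on $S$, or if $|xf'|\le1$ on $S$.
\end{enumerate}
The constant $C$ is absolute.
\end{lemma}

\begin{proof}
By an affine change of variable we may assume $S=(0,1)$; this preserves the hypotheses in (c). The coordinate $y=\log\frac x{1-x}$ maps the slit plane onto the strip $|\im y|<\pi$, where $|\im\log\rho|<\pi/2$. By the Schwarz lemma and Cauchy's estimate, $|\partial_y\log\rho|\le\frac12$ and $|\partial_y^2\log\rho|\le C$ for real $y$.

Let $\varrho$ and $F$ be the density and the distribution function of $y$. Then $|(\log\varrho)'+\tanh\frac y2|\le\frac12$, which implies $F(1-F)\asymp\varrho$. So the first derivative of $\log\frac F{1-F}$ is bounded above and below by positive constants, and its next two derivatives are bounded. The same applies to the arcsine density. Let $T$ be the quantile function of $\rho$, and put $r=2\log\tan(\pi\theta/2)$ for $\theta\in(0,1)$. We conclude that
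\[
\log\frac{T(\theta)}{1-T(\theta)}=\psi(r),\qquad \psi'\asymp1,\qquad |\psi''|+|\psi'''|\le C.
\]
Consequently, $\Gamma(\theta,\theta')=\log\frac{|T(\theta)-T(\theta')|}{2|\cos\pi\theta-\cos\pi\theta'|}$ satisfies
\begin{equation}\label{Gamma}
\partial_r\partial_{r'}\Gamma=\frac{\psi'(r)\psi'(r')}{4\sinh^2\frac{\psi(r)-\psi(r')}2}-\frac1{4\sinh^2\frac{r-r'}2}=O(e^{-\delta|r-r'|}).
\end{equation}

Let $(\theta_j)$ have density $2^{(k-1)^2}\Delta(\cos\pi\theta)^2/k!$ on $(0,1)^k$, and let $\mathcal P$ be the density of $(T(\theta_j))$. The $\theta_j$ form a determinantal process with projection kernel
\[
\mathsf K(\theta,\theta')=1+2\sum_{j=1}^{k-1}\cos j\pi\theta\cos j\pi\theta'=O\big(\min(k,|\theta-\theta'|^{-1})\big).
\]
In particular $\nu\le2k\rho$. The measure $d\eta=(\mathsf K(\theta,\theta)-k)d\theta=\sum_{j=1}^{k-1}\cos2\pi j\theta\,d\theta$ has total variation $O(\log2k)$. Its distribution function $H$ satisfies $|H|\le C\min(1,ke^{-|r|/2})$, so $\int(|H|+H^2)dr=O(\log2k)$. This proves (c), after an integration by parts in the second case.

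Next, $\log(2|\cos\pi\theta-\cos\pi\theta'|)=-\sum_{j\ge1}\frac2j\cos j\pi\theta\cos j\pi\theta'$. Hence, by \eqref{Gamma},
\[
\Sigma(\nu-k\rho)=\iint\partial_r\partial_{r'}\Gamma\,H(r)H(r')\,dr\,dr'-\sum_{j<k}\frac1{4j}=O(\log2k),
\]
which is (b). Since $T'(\theta)=2\pi\sin(\pi\theta)e^{\Gamma(\theta,\theta)}$, the left side of (a) equals
\[
(k-1)\log2+\E\sum_j\log(2\pi\sin\pi\theta_j)+\E\sum_{i,j}\Gamma(\theta_i,\theta_j).
\]
The first expectation is $k\log\pi-\sum_{j<k}\frac1{2j}$. The second is
\[
\Sigma(\nu)+\sum_{j<k}\frac1{4j}-\iint\mathsf K(\theta,\theta')^2\Big(\Gamma(\theta,\theta')-\frac{\Gamma(\theta,\theta)+\Gamma(\theta',\theta')}2\Big)d\theta\,d\theta'.
\]
By \eqref{Gamma}, the bracket is $O((r-r')^2)$. The integral is therefore bounded away from the corners $(0,0)$ and $(1,1)$. Each corner contributes at most a constant times
\[
\int_0^1\!\int_0^\theta\min\big(k^2,(\theta-\theta')^{-2}\big)\log^2\frac\theta{\theta'}\,d\theta'd\theta\le C\int_0^1\theta\min(k^2,\theta^{-2})\,d\theta=O(\log2k).
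\]
This proves (a).
\end{proof}

\begin{lemma}\label{lem lower}
Let $k_1+k_2=N$ be nonnegative integers with $|k_i-\kappa_i|\le2\min(1,\kappa_i)$. Suppose that $f=O(1)$ or $xf'=O(1)$ on $(0,4\hN)$. Then
\[
\log\frac1{k_1!\,k_2!}\int_{S_1^{k_1}\times S_2^{k_2}}\Delta(x)^2\prod_j(\mathsf we^f)(x_j)\,dx_j\ge\mathsf A+\sum_ik_i\int f\,d\bar\mu_i-O(\log n).
\]
\end{lemma}

Such integers always exist: round the smaller $\kappa_i$ down. Terms with $\kappa_i=0$ are omitted. The left side is at most $\log D_N[\mathsf we^f]$.

\begin{proof}
The density of $\mu_i$ is the boundary value of $\frac i\pi(W-s_i/2)$, which has positive real part in the upper half-plane. By reflection, Lemma~\ref{lem trial} applies to $\bar\mu_i$. Take independent trial states on the two cuts, with total intensity $\nu$. By Jensen's inequality and (a), the left side is at least
\[
N\log2\pi+\Sigma(\nu)+\int(a\log x-2U+f)\,d\nu-O(\log n).
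\]
Since $\nu\le6\mu$, the bound \eqref{holder} lets us replace $\log x$ by $U^\omega$ at a cost $O(1)$. With $\eta=\nu+\frac a2\omega-\mu$,
\[
\Sigma(\nu)+\int(aU^\omega-2U)\,d\nu=\Sigma(\eta)-\Sigma(\mu)+aU(0)+O(\log n).
\]
By (b), \eqref{star} and the triangle inequality, $-\Sigma(\eta)=\|\eta\|_*^2=O(\log n)$. Finally, apply (c) to $f$.
\end{proof}

We single out the case $\mu=\sigma$, for which $\zeta_2'(x)=(1-4\hN/x)_+^{1/2}$. If
\begin{equation}\label{class}
-C/n\le f'(x)\le C(1/x+1/n)\qquad(x>0),
\end{equation}
then
\begin{equation}\label{onecut}
\log\bE e^{\sum f(x_j)}\quad\text{and}\quad\log\bE e^{\sum(f+\zeta_2/2)(x_j)}\quad\text{both equal}\quad N\int f\,d\bar\sigma+O(\log n).
\end{equation}
Indeed, let $\tilde f$ be the continuous function equal to $f$ on $[n^{-5},8\hN]$ and constant on either side. Then $f\le\tilde f+\zeta_2/2+O(1/n)$ and $\|\tilde f\|^2=O(\log n)$. Apply Lemma~\ref{lem upper} to $\tilde f$ and Lemma~\ref{lem lower} to $f$, and apply both to $f=0$ for the normalisation.

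\subsection{Proof of Theorem~\ref{thm unif}}
Now $c\le1$. Extend $J$ by $0$ to $\kappa<0$, and put
\[
E_j=J(j+\tfrac a2)-J(j-1+\tfrac a2),\qquad Q(z)=\prod_{j=1}^N\big(1+(z-1)e^{-E_j}\big).
\]
Then $\theta_j=e^{-E_{N+1-j}}$, and $\pi_{n,l}$ is the coefficient of $z^{N-l}$ in $Q$. For bounded $n$, both $1-\lambda_j$ and $E_j$ are comparable to $c$, and $\lambda_j\asymp1$. So both probabilities in \eqref{unif} are comparable to $c^l$, and we may assume that $n$ is large.

The coefficients of $P$ and $Q$ are positive and log-concave, since their zeros are negative. Hence each monomial is the largest one for some $z>0$. The $k$-th coefficient of $P$ is thus within a factor $N+1$ of $\inf_{z>0}z^{-k}P(z)$, and likewise for $Q$. So \eqref{unif} follows from
\begin{equation}\label{PQ}
\log P(z)=\log Q(z)+O(\log n)\qquad\text{uniformly in }z>0.
\end{equation}

\emph{Step 1: the Legendre transform.} For $t\in\R$ put $g_t(x)=(t-cx)_+$ and
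\[
\Lambda(t)=\max_{0\le\kappa\le\hN}\big(\kappa t-J(\kappa)\big)=\int_0^{\hN}(t-J'(\kappa))_+d\kappa,\qquad \tilde\Lambda(t)=\Lambda(t)-\frac a2t_+ .
\]
Restricting $\kappa$ to the lattice $\frac a2+\mathbb Z$ and using \eqref{Jbounds}, we get
\begin{equation}\label{lattice}
\sum_j(t-E_j)_+=\tilde\Lambda(t)+O(\log n).
\end{equation}
Let $\mu^t$ be the equilibrium measure at the maximising $\kappa$. For some constant $F$, the function $x-g_t-2U-F$ is nonnegative and vanishes on the support of $\mu^t$. Indeed, for $0<t<J'(\hN)$ it is $\min(\zeta_1,\zeta_2)$. For $t\le0$ we have $\mu^t=\sigma$. The case $t=J'(\hN)$ follows by continuity, and larger $t$ from $g_{t+h}\le g_t+h$, with equality on the support. It follows that
\begin{equation}\label{Lambda}
\Lambda(t)-\mathcal E_0=\Sigma(\mu^t)+\int(g_t-x)\,d\mu^t=-\Sigma(\mu^t)-\hN F,\qquad 2U(0)+F=-t_+ .
\end{equation}
Since $\log D_N^{(a)}=N\log2\pi-\mathcal E_0+O(\log n)$, we obtain
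\begin{equation}\label{const}
\mathsf A-NF-\log D_N^{(a)}=\tilde\Lambda(t)+O(\log n).
\end{equation}

Let $f$ be a test function equal to $g_{t'}-g_t$ on $[0,4\hN]$, and let $\eta=\mu^{t'}-\mu^t$. The Euler--Lagrange conditions at $t$ and \eqref{square} give
\begin{equation}\label{smooth}
0\le\Lambda(t')-\Lambda(t)-\int f\,d\mu^t\le\int f\,d\eta+\Sigma(\eta)\le\|f\|^2 ,
\end{equation}
where the first inequality expresses the optimality of $\mu^{t'}$. Take $f$ constant beyond $4\hN$. It is $1$-Lipschitz, monotone on $[0,\infty)$, and has oscillation at most $d=|t-t'|$. Hence $\int(f(x+h)-f(x))^2dx\le C\min(dh^2,d^2h,d^2n)$ for $h>0$, and
\begin{equation}\label{fnorm}
\|f\|^2\le C(1+|t-t'|^2)\log n .
\end{equation}

\emph{Step 2: the case $z=1+e^t$.} Let $\ell(t)=e^t/(1+e^t)^2$, so that the convolution of $t_+$ with $\ell$ is $\log(1+e^t)$. By \eqref{lattice}, $\log Q(z)=(\tilde\Lambda*\ell)(t)+O(\log n)$.

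The operator $T[e^{g_t}]$ dominates both the identity and $e^tT[e^{-cx}]$. By the min-max principle, Lemma~\ref{lem upper} and \eqref{const},
\[
\sum_j(t+\log\lambda_j)_+\le\log\det T[e^{g_t}]\le\tilde\Lambda(t)+O(\log n)
\]
for every $t$. Convolving with $\ell$ gives the upper bound in \eqref{PQ}.

For the lower bound write $1+e^{t-cx}=e^{g_t+h_t}$, where
\[
h_t=\int(g_{t'}-g_t)\,\ell(t'-t)\,dt'\in[0,\log2].
\]
Lemma~\ref{lem lower} and \eqref{const} give $\log P(z)\ge\tilde\Lambda(t)+\int h_t\,d\mu^t-O(\log n)$. Averaging \eqref{smooth} over $t'$ and using \eqref{fnorm}, we see that this is at least $(\tilde\Lambda*\ell)(t)-O(\log n)$.

\emph{Step 3: the case $z\le1$.} The function $\varphi(t)=\log(1-(1-z)e^{-t})$ satisfies $0\le t\varphi'\le1$ and $|\varphi''|\le e^{-t}/(1-e^{-t})^2$ for $t>0$. By \eqref{onecut},
\[
\log P(z)=N\int\varphi(cx)\,d\bar\sigma+O(\log n).
\]
By scaling, $\|g_t\|^2=Ct^2$. So \eqref{smooth}, with base point $0$, gives $0\le\Lambda(t)-\int g_t\,d\sigma\le Ct^2$. Therefore
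\[
\int_0^{\hN}\varphi(J'(\kappa))\,d\kappa-\int\varphi(cx)\,d\sigma=\int_0^\infty\Big(\Lambda(t)-\int g_t\,d\sigma\Big)\varphi''(t)\,dt=O(1).
\]
The same holds for $\tilde\varphi=\varphi-\varphi(c)$, which is monotone and satisfies $|\tilde\varphi(t)|\le|\log(t/c)|$. By \eqref{Jbounds}, $\int_0^{\hN}\tilde\varphi(J')\,d\kappa=\sum_j\tilde\varphi(E_j)+O(\log n)$. Also $\int\tilde\varphi(cx)\,d\sigma=N\int\tilde\varphi(cx)\,d\bar\sigma+O(\log n)$. Adding $N\varphi(c)$ proves \eqref{PQ}, and hence \eqref{unif}.

\emph{Step 4: proof of \eqref{rate}.} Fix $\tau$. Since $J''=2L$ increases with $\kappa$, the function $J'$ is convex, hence superadditive. By \eqref{Jbounds}, $E_j\ge\delta j^2/n$ and $|E_i-E_j|\ge\delta(i-j)^2/n$. With $k=N-l$ and $E_0=0$,
\[
\prod_j(1-e^{-E_j})\le\pi_{n,l}\,e^{E_1+\dots+E_k}\le\prod_j(1+e^{-|E_j-E_k|}).
\]
Here the upper bound comes from $\pi_{n,l}\le e^{-kE_k}\prod_j(1+e^{E_k-E_j})$. Both products are $e^{O(\sqrt n)}$, and $E_1+\dots+E_k=\hn^2I(l/\hn)+O(\log n)$. \qed

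\section{Constant term: strong non-Hermiticity}\label{sec strong}

We prove Theorem~\ref{thm sharp} (i). Put $k=N-l$ and $\kappa=k+\frac a2=\hN(1-2\xi)$. Keeping these fixed, we let $s=1+c$ vary over $[s_0,n^4]$, where $s_0=2/(1+\tau)$. Constants may depend on $\tau$ and $\epsilon$, but not on $s$ or $l$. Define
\[
\mathcal Z(s)=\frac1{k!\,l!}\int_{(0,\infty)^N}\Delta(x)^2\exp\Big(-s\sum_{j\le k}x_j-\sum_{j>k}x_j\Big)\prod_jx_j^a\,dx_j ,
\]
and let $\E_s$ be the associated expectation. By Lemma~\ref{lem dual},
\begin{equation}\label{pZ}
p_{n,n-2l}=\frac{\mathcal Z(s_0)}{D_N^{(a)}}\,\E_{s_0}\prod_{j>k}\big(1-e^{-(s_0-1)x_j}\big).
\end{equation}
\begin{itemize}
\item We first confine the two groups of particles to neighbourhoods of $S_1$ and $S_2$.
\item We then compute $\partial_s\log\mathcal Z$ by loop equations. The method follows \cite{Joh,BG}, and the answer has the structure of the genus one free energy in \cite{Ak}. We give the details because we need uniformity as either cut shrinks.
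\item Finally we integrate up to $s=n^4$, where the two groups decouple.
\end{itemize}

\subsection{A priori estimates}
We claim that
\begin{equation}\label{geom}
e_1\asymp n/s,\qquad e_2-e_1\asymp e_2\asymp e_3\asymp n.
\end{equation}
The upper bounds were obtained from \eqref{Y2}. Since $\kappa\ge\delta n$, \eqref{holder} gives $e_1\ge\delta n/s$ and $\int x\,d\mu_1\ge\delta n^2/s$. Evaluating \eqref{Y2} at $e_2$ gives $e_2\ge c\int x\,d\mu_1/\hN\ge\delta n$. This settles the gap $e_2-e_1$ when $s$ exceeds a large constant. For bounded $s$, the ratio $e_2/e_1>1$ is continuous in $(s,\xi)$ up to $\xi=0$, where it equals $\cosh^2v_0$. Compactness completes the proof of \eqref{geom}.

Fix a small $r>0$. Let $\cC_1^r$ be the contour at distance $re_1$ from $S_1$, let $\cC_2^r$ be the contour at distance $rn$ from $S_2$, and put $\cC^r=\cC_1^r\cup\cC_2^r$. On $\cC_i^r$ we have
\begin{equation}\label{Ylow}
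|Y_i(z)|\ge\delta n/|z|,\qquad |R(z)|^{1/2}\asymp n|z|,\qquad \Big|\oint_{\cC_i^r}R^{-1/2}dz\Big|\asymp1/n.
\end{equation}
The last two statements follow from \eqref{geom}. For the first, note that $Y_1>s$ on the negative axis. At the other real points of $\cC_i^r$, integrate $|W'(x)|=\int(x-x')^{-2}d\mu\ge\delta n/x^2$ from the nearest endpoint, where $Y_i=0$. The bound extends to nearby points because $|Y_i'|\le Cn/|z|^2$ on the contour. Elsewhere it follows from $|\im W|\ge\delta n|\im z|/|z|^2$.

Integrating once more, we see that $\zeta_i\ge\delta n$ at all points of $[0,\infty)$ outside $\cC_i^{r/4}$. In particular $e^{-\zeta_1/2}+e^{-\zeta_2/2}\le1+e^{-\delta n}$ everywhere. A particle of the $i$-th group has weight $e^{-F_i-\zeta_i}\mathsf w$. For a test function with $\sup|f|+\|f\|=O(1)$, we therefore have
\begin{equation}\label{apriori}
\E_s\exp\Big(\sum_jf(x_j)-\int f\,d\mu+\frac12\sum_{j\le k}\zeta_1(x_j)+\frac12\sum_{j>k}\zeta_2(x_j)\Big)\le n^C .
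\end{equation}
Indeed, after cancelling $e^{-kF_1-lF_2}$, the numerator is at most $e^{-\int f\,d\mu}D_N[\mathsf we^f(e^{-\zeta_1/2}+e^{-\zeta_2/2})]$. Lemma~\ref{lem upper} bounds this from above, and Lemma~\ref{lem lower} bounds the denominator from below.

Thus, outside an event of probability $O(e^{-\delta n})$, the $i$-th group lies inside $\cC_i^{r/4}$. In particular the expectation in \eqref{pZ} is $1+O(e^{-\delta n})$. Let $\chi$ be a product of smooth cutoffs that equals $1$ on this event and confines the groups to the interiors of $\cC_i^{r/2}$. Write $\langle\cdot\rangle=\E_s[\chi\,\cdot\,]$. By \eqref{apriori}, inserting or differentiating $\chi$ below causes only exponentially small errors. Define
\[
\sD_1(z)=\frac a{2z}+\sum_{j\le k}\frac1{z-x_j}-W_1(z),\qquad \sD_2(z)=\sum_{j>k}\frac1{z-x_j}-W_2(z),\qquad \sD=\sD_1+\sD_2 .
\]
For $z\in\cC^r\cup\cC^{2r}$, apply \eqref{apriori} to the real and imaginary parts of $\pm z/(z-x)$, cut off at scale $e_1$ near $S_1$ and at scale $n$ near $S_2$. This gives
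\begin{equation}\label{moments}
\langle|z\sD(z)|^p\rangle=O(\log^pn),\qquad p=1,2,3.
\end{equation}

\subsection{Loop equations}
Call $D=D_1+D_2$ \emph{admissible} if $D_i$ is analytic outside $\cC_i^{r/2}$ and is $O(z^{-2})$ at infinity. The choice $\kappa=k+\frac a2$ makes $\sD$ admissible on the support of $\chi$. Put $\cL D=Y_1D_1+Y_2D_2$.

\begin{lemma}\label{lem inverse}
For admissible $D$, we have $\sup_{\cC^{2r}}|zD|\le Cn^{-1}\sup_{\cC^r}|z^2\cL D|$.
\end{lemma}

\begin{proof}
Note that $\cL D=Y_1D-cD_2=Y_2D+cD_1$. The function $Y_i$ has no zeros inside $\cC_i^r$ off $S_i$, and changes sign across $S_i$. So $\sqrt R/Y_i$ is analytic inside $\cC_i^r$. By Cauchy's formula, for $z$ outside $\cC^r$,
\[
\sqrt{R(z)}\,D(z)=d+\sum_i\frac1{2\pi i}\oint_{\cC_i^r}\frac{\sqrt{R(w)}\,\cL D(w)}{Y_i(w)}\frac{dw}{z-w}
\]
with a constant $d$. By \eqref{Ylow}, the integrals are $O(\sup_{\cC^r}|w^2\cL D|)$ for $z\in\cC^{2r}$. The condition $\oint_{\cC_1^{2r}}D=0$ and \eqref{Ylow} give the same bound for $d$.
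\end{proof}

Integrate by parts along the vector field $\phi(x)=\frac x{z(z-x)}$, which vanishes at $x=0$, and subtract \eqref{loop0}. For $\mathsf F=1$ and $\mathsf F=\sD(w)$ this gives, up to exponentially small errors,
\begin{equation}\label{loop}
\langle\mathsf F\,\cL\sD(z)\rangle=\Big\langle\mathsf F\Big(\sD(z)^2-\frac1{16z^2}\Big)\Big\rangle+\Big\langle\sum_j\phi(x_j)\,\partial_j\mathsf F\Big\rangle ,
\end{equation}
where we used $a^2=\frac14$. Take $\mathsf F=\sD(w)$, with $z\in\cC^r$ and $w\in\cC^{2r}$. By \eqref{apriori} and \eqref{moments},
\begin{equation}\label{cov}
\cL_z\langle\sD(z)\sD(w)\rangle=\int\frac{x\,d\mu(x)}{z(z-x)(w-x)^2}+O\Big(\frac{\log^3n}{|z|^2|w|}\Big).
\end{equation}

Let $u(z)$ be the inverse of the map in \eqref{param}. The addition formula for the Weierstrass function gives
\begin{equation}\label{B}
B(z,w):=-Z'(u(z)+u(w))\,u'(z)u'(w)=-Z'(u(z)-u(w))\,u'(z)u'(w)-\frac1{(z-w)^2}.
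\end{equation}
The function $B$ is admissible in $z$, because $Z$ is $i\pi$-periodic. By \eqref{B}, its boundary values on the cuts satisfy $B_++B_-=-(z-w)^{-2}$. Hence $\cL_zB$ has the same jumps as the integral in \eqref{cov}. Their difference is bounded at $e_1,e_2,e_3$, is $O(1/z)$ at $0$ and is $O(z^{-2})$ at infinity, so it vanishes. Now Lemma~\ref{lem inverse} and \eqref{loop} with $\mathsf F=1$ show that, on $\cC^{2r}$,
\begin{equation}\label{mean}
\cL\langle\sD\rangle=\Phi+O\Big(\frac{\log^3n}{n|z|^2}\Big),\qquad \Phi(z):=B(z,z)-\frac1{16z^2}.
\end{equation}
We have $Z(u)=1/u+\eta u+\cdots$, where $\eta=\vartheta'''(0)/(3\vartheta'(0))=-\frac43\partial_L\log\vartheta'(0)$. So $B(z,z)+\eta u'(z)^2$ is one sixth of the Schwarzian derivative of $u$. Since $u'$ is a constant multiple of $R^{-1/2}$, we find, with $e_0=0$,
\begin{equation}\label{Phi}
\Phi(z)=\frac1{16}\sum_{j=1}^3\frac1{(z-e_j)^2}-\frac1{24}\sum_{0\le i<j\le3}\frac1{(z-e_i)(z-e_j)}-\eta\,u'(z)^2 .
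\end{equation}

Define $M_j>0$ by $|Y_i(z)|\sim M_j|z-e_j|^{1/2}$ as $z\to e_j\in S_i$, and set
\[
\Pi=M_1M_2M_3\,\vartheta'(0)^8\prod_{0\le i<j\le3}(e_j-e_i).
\]

\begin{lemma}\label{lem deriv}
We have $\partial_s\big(\log\mathcal Z+J(\kappa)+\frac1{24}\log\Pi\big)=O\big(\log^3n/(sn)\big)$.
\end{lemma}

\begin{proof}
A dot denotes $\partial_s$ at fixed $z$ and $\kappa$. Put $\oint_i=\frac1{2\pi i}\oint_{\cC_i^{2r}}dz$. Since $\dot J=\int x\,d\mu_1$, up to an exponentially small error,
\[
\partial_s(\log\mathcal Z+J)=-\oint_1z\langle\sD\rangle .
\]
Let $\Xi_i=\partial_s\int_e^zY_i$, where $e$ is an endpoint of $S_i$. As the masses are fixed, $\Xi_i$ is single-valued around $S_i$ and independent of the choice of $e$. It changes sign across $S_i$ and vanishes at least like a square root at the endpoints. So $X_i=\Xi_i/Y_i$ and $\Xi_i/\sqrt R$ are analytic inside $\cC_i^{2r}$. Expansion at the endpoints gives
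\begin{equation}\label{X}
X_1(0)=0,\qquad X_i(z)=-\dot e_j+\frac23\frac{\dot M_j}{M_j}(z-e_j)+O\big((z-e_j)^2\big).
\end{equation}

Differentiating \eqref{loop0} gives $\cL\dot W=\kappa/z-W_1$, which is $O(n^2/(s|z|^2))$ on $\cC^r$. By Lemma~\ref{lem inverse}, $z\dot W=O(n/s)$ on $\cC^{2r}$. So $\Xi_i$ has oscillation $O(n/s)$ on $\cC_i^{2r}$. From $\oint_i\Xi_i/\sqrt R=0$ and \eqref{Ylow} we get $\Xi_i=O(n/s)$ there, and hence $X_i=O(|z|/s)$.

Let $\Omega=\int_\infty^z\dot W$, which is analytic off the cuts. Up to additive constants, $\Xi_1=z-2\Omega$ and $\Xi_2=-2\Omega$. For admissible $D$ we have $\oint_iD=0$ and $\sum_i\oint_i\Omega D=0$. Therefore
\[
\oint_1zD=\sum_i\oint_i\Xi_iD=\sum_i\oint_iX_i\,\cL D .
\]
By \eqref{mean}, \eqref{Phi} and \eqref{X}, up to the stated error,
\[
\partial_s(\log\mathcal Z+J)=-\frac1{24}\,\partial_s\log\Big(M_1M_2M_3\prod_{i<j}(e_j-e_i)\Big)-\eta\sum_j\dot e_j\Res_{e_j}(u')^2 .
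\]
To evaluate the last sum, use $\sum_i\oint_i\dot uu'=0$. The function $\dot uu'$ is meromorphic near $S_1$, and $(\dot u-\dot L/2)u'$ is meromorphic near $S_2$. Their residues at $e_j$ are $-\dot e_j\Res_{e_j}(u')^2$. Since $\oint_2u'=-\frac12$, the sum equals $-\dot L/4$. Finally, $\eta\dot L/4=-\frac13\partial_s\log\vartheta'(0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm sharp} (i)}
By \eqref{param}, $e_j=\beta/(q_j-Z'(v))$ and $M_j^2=2c^2\beta q_j^2/(e_j^2|Z'''(u_j)|)$. The Weierstrass equation $Z''(u)^2=4\prod_j(q_j-Z'(u))$ gives $|Z'''(u_j)|=2\prod_{i\ne j}|q_i-q_j|$ and $e_1e_2e_3=4\beta^3/Z''(v)^2$. Hence
\[
\Pi=\frac{16c^3\beta^{9/2}|q_1q_2q_3|\,\vartheta'(0)^8}{Z''(v)^4},\qquad\text{that is,}\qquad K(\xi)=\frac1{48}\log\frac{2^{21}\hn^9\xi^4}{\Pi^2}.
\]
By Lemma~\ref{lem deriv}, $\log\mathcal Z+J-K$ changes by $O(\log^4n/n)$ between $s=s_0$ and $s=n^4$. It remains to evaluate its three terms at $s=n^4$.

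First replace $(x_j-x_i)^2$ by $x_j^2$ for $i\le k<j$. This turns $\mathcal Z$ into $s^{-k(k+a)}D_k^{(a)}D_l^{(2\kappa)}$. On the support of $\chi$, the replacement changes the integrand by a factor $1+O(n^2/s)$; this gives an upper bound for $\mathcal Z$. For the lower bound, use $\prod(1-x_i/x_j)^2\ge1-2\sum x_i/x_j$. In the decoupled ensemble, $\sum_{i\le k}x_i$ has mean $k(k+a)/s$ and $\sum_{j>k}1/x_j$ has mean $l/(2\kappa)$. Thus
\[
\mathcal Z=s^{-\kappa^2+1/16}D_k^{(a)}D_l^{(2\kappa)}\big(1+O(n^{-2})\big).
\]

The same replacement turns \eqref{energy} into two Marchenko--Pastur problems. It changes the functional by $O(n^2/s)$, both at the true minimiser and at the decoupled one. So
\[
J=\kappa^2\log s-2\mathsf g(\kappa)-\mathsf g(l)-\mathsf g(l+2\kappa)+\mathsf g(2\kappa)+2\mathsf g(\hN)+O(n^{-2}).
\]
Now apply $\log G(x+1)=\mathsf g(x)+\frac x2\log2\pi-\frac1{12}\log x+\zeta'(-1)+O(x^{-2})$ to all Barnes factors of large argument other than $G(l+1)$. We obtain
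\begin{equation}\label{end}
\log\frac{\mathcal Z}{D_N^{(a)}}+J=\log\frac{G(l+1)}{(2\pi)^{l/2}}-\mathsf g(l)+\Big[\frac{\log s}{16}-\frac{\log(1-2\xi)}{48}-\frac{\log(1-\xi)}{12}\Big]+O(n^{-2}).
\end{equation}

Lastly, \eqref{Y2} gives $Y_1^2/s^2=1-4\kappa/(sz)+O(1/s)$ for $|z|\asymp e_1$. In particular $\int x\,d\mu_1=\kappa^2s^{-1}(1+O(1/s))$. Then \eqref{Y2} gives $Y_2^2=1-4\hN/z+4\kappa^2/z^2+O(1/s)$ for $|z|\asymp n$. Both errors are analytic. As $l\ge1$, we get, with relative errors $O(n/s)$,
\[
e_1=\frac{4\kappa}s,\quad e_2e_3=4\kappa^2,\quad(e_3-e_2)^2=16l(l+2\kappa),\quad M_1=\frac s{\sqrt{e_1}},\quad M_2M_3=\frac{e_3-e_2}{e_2e_3}.
\]
The cross-ratio $\frac{e_1(e_3-e_2)}{e_2(e_3-e_1)}=\frac{q_2-q_3}{q_1-q_3}$ equals $16e^{-L}(1+O(e^{-L}))$. So its square is $\vartheta'(0)^8$ to the same accuracy. Consequently
\[
\Pi^2=2^{21}s^{-3}\hn^9(1-2\xi)\,\xi^4(1-\xi)^4\big(1+O(n^{-3})\big).
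\]
Hence, at $s=n^4$, $K$ equals the square bracket in \eqref{end} up to $O(n^{-3})$. Together with \eqref{pZ} and \eqref{J}, this proves \eqref{strong}. \qed

\section{Constant term: weak non-Hermiticity}\label{sec weak}

We prove Theorem~\ref{thm sharp} (ii), so now $c=\alpha^2/(2n-\alpha^2)$. We find the generating function uniformly on $(0,\infty)$ and then extract its coefficients.

\begin{lemma}[\textbf{Asymptotics of the generating function}]\label{lem gen}
The function $\Theta$ extends continuously to $[0,\infty]$. Uniformly in $z>0$,
\begin{equation}\label{gen}
\E z^{\mathcal N/2}=\big(1+(-1)^ne^{-4n\sqrt z/\alpha}\big)\exp\Big(\frac n2\Psi(z)+\Theta(z)+o(1)\Big).
\end{equation}
\end{lemma}

\begin{proof}
We begin with a variant of Johansson's central limit theorem \cite{Joh}. Let $f$ be real with $|f'|\le C/n$ on $[0,\infty)$, and analytic and $O(1)$ within distance $\delta n$ of $[0,4\hN]$. Let $g=0$, or $g(x)=\log(x+x_0)$ with $x_0\ge0$. Write $f(4\hN\cos^2\theta)=\sum f_j\cos2j\theta$ and $\mathcal B(f,g)=\frac14\sum jf_jg_j$. We claim that, uniformly,
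\begin{equation}\label{CLT}
\log\frac{\bE e^{\sum(f+g)(x_j)}}{\bE e^{\sum g(x_j)}}=\int f\,d\sigma-\frac a2f(0)+\frac12\mathcal B(f,f)+\mathcal B(f,g)+o(1).
\end{equation}

To see this, tilt the Laguerre ensemble by $e^{\sum h(x_j)}$, where $h=tf+g$ and $0\le t\le1$. Then $h$ satisfies \eqref{class}. By \eqref{onecut}, a particle exceeds $4\hN+\delta' n$ only with exponentially small probability, for each $\delta'>0$. Also by \eqref{onecut}, linear statistics of bounded functions with Lipschitz constant $O(1/n)$ are within $O(\log n)$ of their $\sigma$-integrals in every $L^p$. Define $\sD$ and $\langle\cdot\rangle$ as in Section~\ref{sec strong}, with a single group and $\mu=\sigma$. On a contour at distance comparable to $n$ from the support, the loop equation reads
\[
\sqrt{1-4\hN/w}\;\langle\sD(w)\rangle=\Big\langle\sum_j\frac{x_jh'(x_j)}{w(w-x_j)}\Big\rangle+O\Big(\frac{\log^2n}{n^2}\Big)=\int\frac{xh'(x)\,d\sigma(x)}{w(w-x)}+o\Big(\frac1n\Big).
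\]
For the last step, note that $xh'$ is bounded and has Lipschitz constant $O(1/(\delta'n))$ outside $[0,\delta'n]$, an interval with $O(\sqrt{\delta'}n)$ particles on average. Integrate against $f(w)$ and expand in Chebyshev polynomials. This gives $\langle\sum f(x_j)\rangle=\int f\,d\sigma-\frac a2f(0)+\mathcal B(f,h)+o(1)$. Integration over $t$ yields \eqref{CLT}.

For $z\ge z_0>0$, apply \eqref{CLT} with $g=0$ and $f=\log(1+(z-1)e^{-cx})-\log z$. Note that
\[
\E z^{\mathcal N/2}=z^{\frac a2+\frac14}P(z),\qquad \hN=\frac n2-\frac14,\qquad 4c\hN=\alpha^2\Big(1+\frac{\alpha^2-1}{2n}+O(n^{-2})\Big).
\]
We obtain \eqref{gen} uniformly for $z\ge z_0$. The continuity of $\Theta$ on $(0,\infty]$ is clear from its definition.

For $z\le\frac12$, put $x_0=-c^{-1}\log(1-z)$ and factor
\[
1+(z-1)e^{-cx}=c(x+x_0)e^{f(x)},\qquad f(x)=\log\frac{1-e^{-c(x+x_0)}}{c(x+x_0)}.
\]
Then \eqref{CLT} applies with $g=\log(x+x_0)$. The denominator is an average characteristic polynomial, hence a Laguerre polynomial. Since $a=\pm\frac12$, it can be written through the Hermite polynomial as
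\[
\bE\prod_j(x_j+x_0)=2^{-n}x_0^{-\frac a2-\frac14}|H_n(i\sqrt{x_0})|.
\]
The function $\psi(y)=e^{y^2/2}i^{-n}H_n(iy)$ solves $\psi''=(2n+1+y^2)\psi$ and has the parity of $n$. The Liouville--Green approximation \cite[Chapter 6]{Ol} gives, uniformly in $y>0$,
\[
\psi(y)=C_n(2n+1+y^2)^{-\frac14}\big(e^S+(-1)^ne^{-S}\big)(1+o(1)),\qquad S=\int_0^y\sqrt{2n+1+t^2}\,dt.
\]
At $y=\sqrt{x_0}$, the ratio of $S$ to $2n\sqrt z/\alpha$ is bounded below, and tends to $1$ as $z\to0$ and $n\to\infty$. Fix the parity of $n$. Collecting terms, we find uniformly for $0<z\le\frac12$ that
\[
\E z^{\mathcal N/2}=C_n'\big(1+(-1)^ne^{-4n\sqrt z/\alpha}\big)\exp\Big(\frac n2\Psi_1(z)+\Theta_1(z)+o(1)\Big).
\]
Here $\Psi_1$ and $\Theta_1$ are continuous on $[0,\frac12]$ and independent of $n$, and $C_n'$ is independent of $z$. For each fixed $z\in(0,\frac12]$ this must agree with \eqref{gen}. Hence $\Psi_1-\Psi$ and $\Theta_1-\Theta$ are constant, and they cancel $\log C_n'$ up to $o(1)$. This proves the lemma.
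\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm sharp} \textup{(ii)}]
Let $\phi(y)=ze^{-\alpha^2y^2}/(1+(z-1)e^{-\alpha^2y^2})\in(0,1]$. Then $z\Psi'$ and $V$ are the averages of $\phi$ and $\phi(1-\phi)$ against $\frac4\pi\sqrt{1-y^2}\,dy$, and $|z\partial_zV|\le V$. As $z\to0$, the substitution $y=\sqrt z\,t/\alpha$ gives
\[
\Psi(z)-\Psi(0)\sim4\sqrt z/\alpha,\qquad z\Psi'(z)\sim2\sqrt z/\alpha,\qquad V(z)\sim\sqrt z/\alpha .
\]
As $z\to\infty$, with $d=\frac4\pi\int_0^1(e^{\alpha^2y^2}-1)\sqrt{1-y^2}\,dy$,
\[
\Psi(z)=\log z-\frac{\alpha^2}4+\frac dz+O(z^{-2}),\qquad 1-z\Psi'(z)\sim V(z)\sim\frac dz .
\]
So $z\Psi'(z)=\gamma$ has a unique solution for $\gamma\in(0,1)$, and $V\asymp\gamma(1-\gamma)$. By passing to subsequences, it suffices to treat three cases.

Suppose that $m,l\to\infty$. Then $\varsigma^2:=nV(z)/2\to\infty$. Tilt the law of $\mathcal N$ by $z^{\mathcal N/2}$. By \eqref{roots}, $\lfloor\mathcal N/2\rfloor$ is still a sum of independent Bernoulli variables. By \eqref{gen} at the points $ze^{t/\varsigma}$, the moment generating function of $(\mathcal N-m)/(2\varsigma)$ tends to $e^{t^2/2}$. The local limit theorem for Bernoulli sums \cite{Be} gives
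\[
\frac{p_{n,m}z^{m/2}}{\E z^{\mathcal N/2}}\sim\frac1{\sqrt{2\pi}\,\varsigma}.
\]
With \eqref{gen} and Stirling's formula, this is \eqref{weak}.

Suppose that $m$ is fixed. Taking $z=(\alpha t/2n)^2$ in \eqref{gen}, we get for each $t>0$
\[
e^{-\frac n2\Psi(0)-\Theta(0)}\sum_jp_{n,j}\Big(\frac{\alpha t}{2n}\Big)^j\to e^t+(-1)^ne^{-t}.
\]
The coefficients are nonnegative, so by Vitali's theorem they converge. Thus
\[
p_{n,m}\sim\frac2{m!}\Big(\frac{2n}\alpha\Big)^me^{\frac n2\Psi(0)+\Theta(0)}.
\]

Suppose that $l$ is fixed. Taking $z=nd/(2t)$, the same argument gives
\[
p_{n,n-2l}\sim\frac1{l!}\Big(\frac{nd}2\Big)^le^{-\alpha^2n/8+\Theta(\infty)},\qquad \Theta(\infty)=\frac{\alpha^2}8-\frac{\alpha^4}{32},
\]
which for even $n$ is the result of \cite{ABL}. By the expansions of $\Psi$ and $V$ above, the last two formulas agree with \eqref{weak}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ak} G. Akemann, \emph{Higher genus correlators for the Hermitian matrix model with multiple cuts}, Nucl. Phys. B 482 (1996).
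\bibitem{ABL} G. Akemann, S.-S. Byun and Y.-W. Lee, \emph{The probability of almost all eigenvalues being real for the elliptic real Ginibre ensemble}, Nonlinearity 38 (2025), 105015.
\bibitem{AK} G. Akemann and E. Kanzieper, \emph{Integrable structure of Ginibre's ensemble of real random matrices and a Pfaffian integration theorem}, J. Stat. Phys. 129 (2007).
\bibitem{BFG} F. Bekerman, A. Figalli and A. Guionnet, \emph{Transport maps for $\beta$-matrix models and universality}, Comm. Math. Phys. 338 (2015).
\bibitem{Be} E. A. Bender, \emph{Central and local limit theorems applied to asymptotic enumeration}, J. Combin. Theory Ser. A 15 (1973).
\bibitem{BG} G. Borot and A. Guionnet, \emph{Asymptotic expansion of $\beta$ matrix models in the multi-cut regime}, Forum Math. Sigma 12 (2024).
\bibitem{BJLS} S.-S. Byun, J. Jalowy, Y.-W. Lee and G. Schehr, \emph{Moderate-to-large deviation asymptotics for real eigenvalues of the elliptic Ginibre matrices}, arXiv:2511.09191.
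\bibitem{BKLL} S.-S. Byun, N.-G. Kang, J. O. Lee and J. Lee, \emph{Real eigenvalues of elliptic random matrices}, arXiv:2105.11110.
\bibitem{BMS} S.-S. Byun, L. Molag and N. Simm, \emph{Large deviations and fluctuations of real eigenvalues of elliptic random matrices}, arXiv:2305.02753.
\bibitem{Ed} A. Edelman, \emph{The probability that a random real Gaussian matrix has $k$ real eigenvalues, related distributions, and the circular law}, J. Multivariate Anal. 60 (1997).
\bibitem{EKS} A. Edelman, E. Kostlan and M. Shub, \emph{How many eigenvalues of a random matrix are real?}, J. Amer. Math. Soc. 7 (1994).
\bibitem{Fo} P. J. Forrester, \emph{Local central limit theorem for real eigenvalue fluctuations of elliptic GinOE matrices}, Electron. Commun. Probab. 29 (2024), no. 24.
\bibitem{FN} P. J. Forrester and T. Nagao, \emph{Skew orthogonal polynomials and the partly symmetric real Ginibre ensemble}, J. Phys. A 41 (2008).
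\bibitem{MPTW} L. C. Garc\'ia del Molino, K. Pakdaman, J. Touboul and G. Wainrib, \emph{The real Ginibre ensemble with $k=O(n)$ real eigenvalues}, arXiv:1501.03120.
\bibitem{GMT} A. Grabsch, S. N. Majumdar and C. Texier, \emph{Truncated linear statistics associated with the top eigenvalues of random matrices}, arXiv:1609.08296.
\bibitem{Joh} K. Johansson, \emph{On fluctuations of eigenvalues of random Hermitian matrices}, Duke Math. J. 91 (1998).
\bibitem{KPTTZ} E. Kanzieper, M. Poplavskyi, C. Timm, R. Tribe and O. Zaboronski, \emph{What is the probability that a large random matrix has no real eigenvalues?}, arXiv:1503.07926.
\bibitem{LS} N. Lehmann and H.-J. Sommers, \emph{Eigenvalue statistics of random real matrices}, Phys. Rev. Lett. 67 (1991).
\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{Sh} M. Shcherbina, \emph{Change of variables as a method to study general $\beta$-models: bulk universality}, J. Math. Phys. 55 (2014).
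\bibitem{Simon} B. Simon, \emph{Orthogonal Polynomials on the Unit Circle, Part 1}, Amer. Math. Soc., 2005.
\bibitem{Si} C. D. Sinclair, \emph{Averages over Ginibre's ensemble of random real matrices}, Int. Math. Res. Not. (2007).
\end{thebibliography}

\end{document}
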